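# When Can a Society Debunk Rumors in Every Network?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian individuals who have different priors, hear opinions in a network, and may verify them at a cost. Every positive rate of fact checking eradicates rumors in every sufficiently connected network if and only if the society is *trustworthy*: for each set of competing claims, some outside observer always weakly prefers an individual's opinion to her own unverified one. This gives a converse to the improvement principle of social learning. With two states, it yields a sharp bound on the disagreement that a verification technology can tolerate. Normal signals tolerate none.

## 1 Introduction

People who hear a false claim can often check it. Whether they do depends on what they already believe and on how far they trust their contacts, who made the same calculation before them. When is this decentralized checking enough to drive a rumor out?

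Merlino, Pin and Tabasso (2023) study this question for two groups with opposite priors, whose members meet at random and react to the first message they hear. They find that, with sufficiently strong priors, the rumor survives alongside the truth. By contrast, with a common prior and sufficiently rich private information, the truth prevails in every minimally connected network (Acemoglu et al., 2011; Kartik et al., 2024). This paper finds the boundary between the two conclusions.

In our model, there are finitely many competing claims, one of which is true. Individuals hear any number of earlier opinions, update by Bayes' rule, choose how to verify, and pass on their own opinion. They may differ in priors, costs and verification technologies. A fact checker tells the truth to a small share of them.

The answer rests on a test that makes no reference to the network. An outside observer hears exactly what an individual has heard. She can form her own opinion without verifying, or adopt the opinion of the individual, who may verify but is biased in her eyes. The society is *trustworthy* if, for each set of claims, there is a single observer who is always willing to delegate.

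Our main result is a dichotomy. In a trustworthy society, any positive rate of fact checking eradicates rumors in every network in which most people stand at the end of a long chain of communication. In any other society, for every small enough rate, rumors survive in some such network.

With two states, the test reduces to one inequality. For the exponential verification function of Merlino, Pin and Tabasso, with priors $y$ and $1-y$ and marginal cost $c$, it reads $y\le 1/(1+2c)$. With free normal signals, it fails under any disagreement at all. With many states, adding claims can make a society untrustworthy. Finally, the positive result is robust to a small share of partisans.

Our paper contributes to the literature on observational learning begun by Banerjee (1992) and Bikhchandani, Hirshleifer and Welch (1992). In general networks, its main tool is the *improvement principle*: an individual can imitate a neighbor, and so does at least as well. The principle was developed by Banerjee and Fudenberg (2004) and Acemoglu et al. (2011). It has been extended to correlated networks (Lobel and Sadler, 2015), to general states and actions (Kartik et al., 2024), and to selective sampling (Zhao, 2026). Mueller-Frank and Pai (2016) and Ali (2018) add costly information, as does Lomys (n.d.) in networks. The improvement principle relies on a common objective. Our positive result is this principle applied to a fictitious observer. Our main contribution is the converse.

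Smith and Sørensen (2000) and Goeree, Palfrey and Rogers (2006) study heterogeneous preferences when all past actions are observed. Closest to us, Lobel and Sadler (2016) show that heterogeneity breaks the improvement principle and can prevent learning in sparse networks, including the line, while density or homophily can restore learning. We determine exactly which forms of bounded disagreement are harmless in all networks. We know of no earlier characterization of this kind. Unlike in Frick, Iijima and Ishii (2020) and Jackson, Malladi and McAdams (2026), our failures involve neither misperception of others nor noise in transmission.

The proof of the converse combines a separation argument, in the spirit of Samet's (1998) characterization of common priors, with the steering argument of Blackwell (1956). It also lets individuals observe different subsets of early messages. Sugano (2026) uses a related device for the opposite purpose of producing learning.

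Section 2 sets out the model and Section 3 contains the characterization. Section 4 turns to policy, Section 5 adds partisans, and Section 6 concludes. Proofs and computations are in the Appendix.

## 2 The Model

We describe communication, then individual choices, and then what it means for rumors to die out.

**Diffusion Process.** The state $\omega$ lies in a finite set $\Omega$ with $|\Omega|\ge2$. Individuals $n=1,2,\dots$ move in order. Each sends a message $m_n\in\Omega$, which is her opinion. A message other than $\omega$ is a *rumor*. Before individual 1 there may be finitely many *reports*, such as news items. These are finite-valued signals that are independent given the state.

Society consists of finitely many groups $g$, each a distribution over types. A *network* specifies the reports, the group of each individual $n$, and the distribution of her neighborhood $B_n$, which is a set of reports and earlier individuals. The network is commonly known. Realized types and neighborhoods are private, and are independent of each other and of the state.

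Individual $n$ sees who is in $B_n$ and what they say. Her *social belief* $p_n\in\Delta(\Omega)$ is the posterior that this observation induces from a uniform prior. Unconditional probabilities also refer to the uniform prior, which serves only as a unit of account.

**Utility and Verification.** A type consists of a prior $\pi$ and a menu of experiments with nonnegative costs, including a free uninformative one. Outcomes of experiments are independent of everything else given the state. At social belief $p$, the individual's own belief is $q_\omega\propto\pi_\omega p_\omega$. She chooses an experiment, sees its outcome and forms an opinion. She earns 1 if the opinion is correct, less the cost. We assume that optimal plans exist, and we fix a measurable selection that depends only on the type and the social belief.

Let $\sigma_g(a\mid\omega,p)$ be the resulting probability that a member of group $g$ sends $a$ in state $\omega$. Define the matrices
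$$F_g(p)(a,\omega)=p_\omega\,\sigma_g(a\mid\omega,p),\qquad I_b(p)(a,\omega)=p_\omega\,\mathbf 1\{a=b\}.$$
The first is the joint distribution of message and state. The second is the same distribution for someone who simply says $b$.

Independently, with probability $\eta\in[0,1)$, an individual is told the state by a fact checker before she chooses, and she passes it on. The matrix $F_g$ describes those who are not told.

**Assumption 1.**

*a) There is $H$ such that $\pi_a\le H\pi_\omega$ for all types and all $a,\omega$.*

*b) For each type, along any sequence of experiments whose costs tend to zero, events whose probabilities tend to zero in one state do so in every state.*

*c) If $|\Omega|\ge3$, each $F_g$ is continuous.*

**Information Prevalence.** Let $e_n=\Pr(m_n\neq\omega)$ and $\rho_N=\frac1N\sum_{n\le N}e_n$. Rumors *die out* if $\rho_N\to0$, and they *survive* if $\liminf\rho_N>0$.

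Starting from $n$, move to the most recent individual she observes, then to the most recent one that this person observes, and so on. Let $\ell_n$ be the number of steps, and let $h_n=E[2^{-\ell_n}]$. The network has *expanding observations* if $h_n\to0$, which is equivalent to the condition of Acemoglu et al. (2011). It is *deep* if $\frac1N\sum_{n\le N}h_n\to0$. A *line* is a network in which each individual observes her immediate predecessor.

**Discussion and interpretation.** Assumption 1a bounds biases. Assumption 1b says that conclusive evidence is not free. It holds for costly conclusive verification, and for a free signal with mutually absolutely continuous distributions. Assumption 1c is not needed with two states, so two-point priors are allowed there.

Prevalence is an average over individuals, and depth is the corresponding averaged form of expanding observations. It allows a vanishing share of people to be poorly connected. Our negative result uses such people, and it uses random neighborhoods.

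State-dependent stakes in being right act like different priors. Hence, with two states and free signals, the model also covers bounded heterogeneity in preferences.

## 3 Main Analysis

We first record what optimality implies for one individual. We then state the characterization and make it explicit for two states.

### 3.1 Individual Verification

Write $\mathbf 1_T$ for the indicator vector of a set $T$, and $\mathbf 1_b$ for the point mass at $b$.

**Proposition 1.** *For every group $g$:*

*i) $F_g(p)(a,\omega)\le H\,F_g(p)(a,a)$ for all $p,a,\omega$;*

*ii) the probability of error at $p$ is at most $(1+H)(1-p_b)$, for every $b$;*

*iii) as $p\to\mathbf 1_b$, we have $\sigma_g(b\mid\omega,p)\to1$ for every $\omega$, and $F_g(p)=I_b(p)+o(1-p_b)$.*

Part iii) says that someone who hears a nearly certain message passes it on. To first order, she neither adds nor removes errors.

### 3.2 Survival of Rumors

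Let $S\subseteq\Omega$ have at least two elements. A *loss function on $S$* is a nonzero matrix $w(a,\omega)\ge0$ on $S\times S$ with zero diagonal. We extend it by zero outside $S\times S$ and write $w\cdot F=\sum_{a,\omega}w(a,\omega)F(a,\omega)$.

The society is **trustworthy** if, for every such $S$, some loss function $w$ on $S$ satisfies
$$w\cdot F_g(p)\ \le\ \min_{b\in S}\ w\cdot I_b(p)\qquad\text{for all groups $g$ and all }p\in\Delta(S).\tag{1}$$
The left side is the observer's loss from delegating. The right side is her loss from deciding without verification. The society is *strictly* trustworthy if each $w$ can be chosen so that, for every $s>0$, the slack in (1) is bounded away from zero on the set where the right side is at least $s$.

The following is our main result.

**Proposition 2.** *Let Assumption 1 hold.*

*i) Suppose that the society is trustworthy and $\eta>0$, or that it is strictly trustworthy and $\eta\ge0$. Then rumors die out in every deep network, and $e_n\to0$ in every network with expanding observations.*

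*ii) Suppose that the society is not trustworthy. Then there is $\eta_0>0$ such that, for every $\eta\in[0,\eta_0]$, rumors survive in some deep network in which nobody has more than $4|\Omega|+3$ neighbors.*

*Hence rumors die out in every deep network for every $\eta>0$ if and only if the society is trustworthy.*

*The network in ii) needs no reports if (1) cannot be met for $S=\Omega$ and, for each message, some group sends it with positive probability in every state at the uniform social belief.*

A society with a common prior $\pi$ is always trustworthy. Take $w(a,\omega)=\pi_\omega$ for $a\ne\omega$, so that the observer has the same objective as everyone else. Part i) is then the usual improvement principle. With different priors, the observer need not resemble any member of the society.

To see the force behind part ii), take two states and a symmetric society. Suppose that a well-informed person errs with small probability $x$, and that a listener hears both her and an independent gossip who errs with probability $Lx$, where $L>1$. When the two agree, the listener follows them. When they disagree, the evidence favors the well-informed person by about $L$ to one.

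A listener who favors the gossip's claim may side with it nonetheless. This corrects some errors and creates others. If it creates more, she is less accurate than her best source, although she acts optimally. Repeating the encounter keeps errors from vanishing. The proof shows that whenever (1) cannot be met, some sequence of such encounters sustains errors, and that the required gossips can be built from members of the society.

### 3.3 Two States

Let $\Omega=\{0,1\}$ and $L=p_1/p_0\in(0,\infty)$. For a given group, let $\phi_\omega(L)$ be the probability of message 1 in state $\omega$. Someone who knows $L$ and then hears message 0 or 1 revises the likelihood ratio to
$$L^-(L)=L\,\frac{1-\phi_1(L)}{1-\phi_0(L)}\qquad\text{or}\qquad L^+(L)=L\,\frac{\phi_1(L)}{\phi_0(L)}.$$
Let $\lambda^-=\sup L^-$ and $\lambda^+=\inf L^+$, taken over all groups and all $L$ at which the denominator is positive. Define
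$$R=\lambda^-/\lambda^+ .$$

We measure *disagreement* by $D$, the ratio of the essential supremum to the essential infimum of the prior odds $\pi_1/\pi_0$ in the society. The society is *responsive* if, for every group, every $L$ and each message, a positive share of types can do strictly better than sending that message unverified.

**Proposition 3.** *With two states:*

*i) The society is trustworthy if and only if $R\le1$.*

*ii) Let $\eta=0$ and $R\neq1$. Rumors die out in every deep network if and only if $R<1$ and the society is responsive.*

*iii) Suppose that all types have the same menu and use the same plan as a function of their own belief. Let $R_0\le1$ be the value of $R$ under a common uniform prior. Then $R\le DR_0$, with equality if each group has a single prior.*

The condition $R\le1$ says that some threshold separates all beliefs that can follow message 0 from all beliefs that can follow message 1. This is the overturning principle of Smith and Sørensen (2000), which is automatic under a common prior. By part iii), each technology has a *tolerance* $1/R_0$. This is the largest disagreement under which the society is trustworthy however people are sorted into groups.

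**Example 1 (Conclusive verification).** As in Merlino, Pin and Tabasso, the priors are $y>1/2$ and $1-y$, and both occur. Effort $\alpha$ costs $c\alpha$ and reveals the state with probability $x(\alpha)$. Here $x$ is continuous, $x(0)=0$, and $x$ is strictly increasing and strictly concave until it reaches its maximum. Let $v(q)$ be the success probability chosen by someone whose best guess is wrong with probability $q$, and let
$$r=\max_{q\le1/2}\ \frac{q\,(1-v(q))}{1-q}.$$
The society is trustworthy if $y\le1/(1+r)$. If each group has a single prior, this is also necessary.

For $x(\alpha)=1-e^{-\alpha}$ and $c<1/2$, the society is trustworthy if and only if
$$y\le\frac1{1+2c},$$
whatever the composition of the groups. The same number appears in Case II of their Appendix B, as the smallest prior that supports one of their steady states. It thus marks a threshold for the whole class of deep networks.

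For $x(\alpha)=\min\{\sqrt\alpha,1\}$ and $c\ge1/2$, rumors die out in every deep network *without* fact checking whenever $y<4c/(8c-1)$. Costly verification and opposite biases therefore do not by themselves keep a rumor alive.

The most familiar information structure has no tolerance at all.

**Proposition 4.** *Suppose that there are two states, and that everyone's only informative experiment is a free normal signal with mean $\omega$ and a common variance. Then $R=D$, so the society is trustworthy if and only if the prior is common. Moreover, if $\eta=0$ and the priors within some group are not almost surely equal, rumors survive on the line formed by that group.*

With a common prior, normal signals produce learning in every network with expanding observations (Acemoglu et al., 2011). By Proposition 4, this conclusion does not withstand arbitrarily small disagreement. With thin tails, someone who contradicts a strong social belief is almost indifferent. Her evidence then adds too little to outweigh even a slight bias.

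## 4 Discussion and Policy Implications

### 4.1 Injections of Truthful Messages

A time-limited campaign is a finite set of reports, while a permanent one is a rate $\eta>0$. In a trustworthy society, an arbitrarily small permanent campaign succeeds, and the planner needs to know nothing about the network beyond its depth. In an untrustworthy society, no sufficiently small campaign carries that guarantee.

Lower verification costs can move a society from the second case to the first. With exponential verification, the target is $c\le(1-y)/(2y)$.

### 4.2 Homophily

Condition (1) is linear in $F_g$. Mixing groups therefore preserves trustworthiness, so sorting people by their priors cannot make it easier to satisfy. Yet a group with a single prior is trustworthy on its own. For any $\eta>0$, it eradicates rumors in every deep network in which it listens only to itself. Any danger from sorting thus comes from sorted groups that still listen to one another.

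### 4.3 Many Rumors

Merlino, Pin and Tabasso close by asking about malevolent agents who create new opposing messages. The next example shows why a larger number of claims can serve such agents.

**Example 2 (Flooding).** There are $M$ states and one group. Priors are uniformly distributed on $\{\pi:\pi_a\le H\pi_\omega\text{ for all }a,\omega\}$. At cost $c$, an individual can learn whether one claim of her choice is true. If she checks, she checks the claim she finds most likely, which is optimal. For all $H>1$ close enough to 1, the society is trustworthy if $M<1/c$, and it is not if $M>1/c$.

Under a common prior, the society would be trustworthy for every $M$. Flooding matters because it creates beliefs at which nobody checks and slight biases decide what people say.

## 5 Partisans

Suppose now that each individual is, independently with a commonly known probability $\gamma$, a partisan. A partisan sends a message fixed by her type, whatever she hears.

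**Proposition 5.** *Under the conditions of Proposition 2i), for every $s>0$ there is $\tau>0$ such that, in every network, $e_n\le s$ whenever $\gamma\le\tau$ and $h_n\le\tau$. In particular, if $\gamma\le\tau$, then $\limsup\rho_N\le s$ in every deep network.*

The bound is uniform over networks. No arrangement of links can amplify a vanishing share of partisans into a non-vanishing prevalence of rumors.

## 6 Conclusions

Whether a little fact checking eradicates rumors in every deep network depends only on how individuals respond to a given social belief. It does so exactly when their responses improve on imitation by some common standard. The improvement principle, so far used as a sufficient condition, is therefore also necessary.

Our negative result concerns the worst network, and the prevalence it guarantees may be small. That network is deep, but it need not have expanding observations. For normal signals, Proposition 4 gives failure under this stronger requirement too. A general characterization under it remains open.

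## References

Acemoglu, D., M. A. Dahleh, I. Lobel and A. Ozdaglar. 2011. "Bayesian learning in social networks." *Review of Economic Studies* 78(4): 1201–1236.

Ali, S. N. 2018. "Herding with costly information." *Journal of Economic Theory* 175: 713–729.

Banerjee, A. 1992. "A simple model of herd behavior." *Quarterly Journal of Economics* 107(3): 797–817.

Banerjee, A. and D. Fudenberg. 2004. "Word-of-mouth learning." *Games and Economic Behavior* 46(1): 1–22.

Bikhchandani, S., D. Hirshleifer and I. Welch. 1992. "A theory of fads, fashion, custom, and cultural change as informational cascades." *Journal of Political Economy* 100(5): 992–1026.

Blackwell, D. 1956. "An analog of the minimax theorem for vector payoffs." *Pacific Journal of Mathematics* 6(1): 1–8.

Frick, M., R. Iijima and Y. Ishii. 2020. "Misinterpreting others and the fragility of social learning." *Econometrica* 88(6): 2281–2328.

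Goeree, J. K., T. R. Palfrey and B. W. Rogers. 2006. "Social learning with private and common values." *Economic Theory* 28(2): 245–264.

Jackson, M. O., S. Malladi and D. McAdams. 2026. "The fragility of social learning with noisy messages." arXiv:2608.18283.

Kartik, N., S. Lee, T. Liu and D. Rappoport. 2024. "Beyond unbounded beliefs: How preferences and information interplay in social learning." *Econometrica* 92(4).

Lobel, I. and E. Sadler. 2015. "Information diffusion in networks through social learning." *Theoretical Economics* 10: 807–851.

Lobel, I. and E. Sadler. 2016. "Preferences, homophily, and social learning." *Operations Research* 64(3): 564–584.

Lomys, N. n.d. "Collective search in networks." Working paper.

Merlino, L. P., P. Pin and N. Tabasso. 2023. "Debunking rumors in networks." *American Economic Journal: Microeconomics* 15(1). arXiv:2010.01018.

Mueller-Frank, M. and M. M. Pai. 2016. "Social learning with costly search." *American Economic Journal: Microeconomics* 8(1): 83–109.

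Samet, D. 1998. "Common priors and separation of convex sets." *Games and Economic Behavior* 24: 172–174.

Smith, L. and P. Sørensen. 2000. "Pathological outcomes of observational learning." *Econometrica* 68(2): 371–398.

Sugano, T. 2026. "Social learning on deterministic networks." arXiv:2612.21919.

Zhao, Z. 2026. "Social learning with selective sampling." arXiv:2608.16599.

## Appendix A: Proofs

**Proof of Proposition 1.** Let $s(a\mid\omega)$ be the message distribution under a type's optimal plan.

i) Replacing message $a$ by $\omega$ is not profitable, so $\pi_\omega p_\omega s(a\mid\omega)\le\pi_ap_as(a\mid a)$. Divide by $\pi_\omega$ and average over types.

ii) Errors in states other than $b$ have probability at most $1-p_b$. By i), errors in state $b$ have probability at most $H\sum_{a\ne b}p_a$.

iii) As $p\to\mathbf 1_b$, saying $b$ for free earns a payoff that tends to 1. So the cost of the optimal plan tends to 0, and $s(b\mid b)\to1$. Assumption 1b gives $s(b\mid\omega)\to1$ for every $\omega$, and dominated convergence gives the same for $\sigma_g$. The columns $\omega\ne b$ of $F_g(p)-I_b(p)$ are therefore $o(1-p_b)$. For column $b$, part i) gives $F_g(p)(a,b)\le Hp_a\sigma_g(a\mid a,p)=o(1-p_b)$ for $a\ne b$, and this column of the difference sums to zero. ∎

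**Proof of Proposition 2i) and Proposition 5.** We prove the first statement of Proposition 5. The other claims follow, because in a deep network the share of individuals with $h_n>\tau$ vanishes for every $\tau>0$.

*Step 1: imitation.* For $u:\Omega^2\to[0,1]$, let
$$V(u)=\lim_{\tau\downarrow0}\ \sup E[u(m_n,\omega)].$$
The supremum is over all networks, all $\gamma\le\tau$ and all $n$ with $h_n\le\tau$. We must show that $V(\mathbf 1\{a\ne\omega\})=0$.

Let $j(n)$ be the most recent individual in $B_n$, and let $b_n$ be her message, or a fixed message if there is no such individual. The neighborhood $B_n$ is independent of the state and of everything earlier. Hence
$$h_n=\Pr(\text{no }j(n))+\tfrac12\sum_j\Pr(j(n)=j)\,h_j .$$
If $h_n\le\tau<1$, then with probability at least $1-2\sqrt\tau$ the individual $j(n)$ exists and $h_{j(n)}\le\sqrt\tau$. By the same independence,
$$\lim_{\tau\downarrow0}\ \sup E[u(b_n,\omega)]\le V(u).\tag{A-1}$$
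Since $n$ observes $b_n$, we also have $E[u(b_n,\omega)]=E[u\cdot I_{b_n}(p_n)]$.

*Step 2: a partition.* Let $w$ satisfy (1) on $S$, and let $K(a)=\{\omega\in S:w(a,\omega)=0\}$, which contains $a$. Take distinct $b,d\in K(a)$ and $p=(1-s)\mathbf 1_b+s\mathbf 1_d$. The right side of (1) is zero. By Proposition 1iii), $F_g(p)(b,d)>0$ for small $s>0$, so $w(b,d)=0$.

Thus $b\in K(a)$ implies $K(a)\subseteq K(b)$. Then $a\in K(b)$, and so $K(a)=K(b)$. The sets $K(a)$ therefore partition $S$. There are at least two cells because $w\ne0$.

*Step 3: induction.* Let $\chi_S(a,\omega)$ equal 1 if exactly one of $a,\omega$ is in $S$, and 0 otherwise. Call $S$ *learned* if $V(\chi_S)=0$. The set $\Omega$ is learned. Suppose that $S$ is learned and $|S|\ge2$. Take $w$ from (1), scaled so that $w\le1$, and fix $s>0$.

There is $\beta\in(0,1]$ such that
$$(1-\eta)\,w\cdot F_g(p)\le(1-\beta)\,w\cdot I_b(p)+\beta s\qquad\text{for all } g,\ p\in\Delta(S),\ b\in S.$$
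If $\eta>0$, take $\beta=\eta$. In the strict case, take for $\beta$ a lower bound on the slack in (1) where its right side is at least $s$. Where the right side is below $s$, the inequality follows from (1) alone.

It follows that, for some $C$ and all $g$, $p\in\Delta(\Omega)$ and $b\in\Omega$,
$$(1-\eta)\,w\cdot F_g(p)\le(1-\beta)\,w\cdot I_b(p)+2\beta s+C\,\chi_S\cdot I_b(p).\tag{A-2}$$
This is immediate if $S=\Omega$. Otherwise $|\Omega|\ge3$, and each $F_g$ is uniformly continuous. If $b\in S$, then $\chi_S\cdot I_b(p)=1-p(S)$. Continuity gives (A-2) when this is below some $\zeta\in(0,1)$, and $C=1/\zeta$ covers the remaining $p$. If $b\notin S$, the left side is at most $p(S)=\chi_S\cdot I_b(p)$.

Now $E[w(m_n,\omega)]\le(1-\eta)E[w\cdot F_g(p_n)]+\gamma$, where $g$ is the group of $n$. Apply (A-2) at $(p_n,b_n)$, take expectations, and use (A-1) and $V(\chi_S)=0$. This gives
$$V(w)\le(1-\beta)V(w)+2\beta s.$$
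So $V(w)\le2s$ for every $s>0$, and $V(w)=0$.

For each cell $K$ of Step 2, $\chi_K$ is at most $\chi_S$ plus a constant multiple of $w$. Hence every cell is learned. The cells are strictly smaller than $S$, so by induction every singleton is learned, which is the claim. ∎

**Proof of Proposition 2ii).** Fix a set $S$ on which no loss function satisfies (1), and let $k=|S|$. If $S\neq\Omega$, let everyone observe a report that reveals whether $\omega\in S$, and condition on $\omega\in S$. Social beliefs then lie in $\Delta(S)$, and by Proposition 1i) messages lie in $S$. We may thus treat $S$ as the state space. Throughout, $\eta\le1/2$.

For a given $\eta$, consider the line formed by one group. If $\inf_ne_n>0$, it is the required network. Otherwise, there are finite lines whose last member errs with arbitrarily small probability in every state. By Proposition 1ii), the same holds for anyone who observes only that last member. We assume this second case from now on.

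Write $A^\circ$ for the vector of off-diagonal entries of a matrix $A$, and $|\cdot|$ for the Euclidean norm. The constants will be chosen in the following order: first $t$, then $\varepsilon$ and $\eta_0$, and finally, given $\eta\le\eta_0$, the parameter $\delta$.

*Step 1: separation.* An *encounter* is a triple $i=(g,p,b)$, where $p$ has support exactly $S$ and $b\in S$. Its *drift* is
$$f_i=(F_g(p)-I_b(p))^\circ .$$
We claim that no vector $w\ne0$ has $w\cdot f_i\le0$ for all $i$.

Suppose that $w$ does. Let $p\to\mathbf 1_\omega$ with $b\ne\omega$. By Proposition 1ii), $w\cdot f_i\to-w(b,\omega)$, so $w\ge0$. Thus $w$ is a loss function, and it satisfies (1) on the relative interior of $\Delta(S)$. The inequality extends to the boundary by continuity if $|\Omega|\ge3$, and because both sides vanish there if $|\Omega|=2$. This contradicts the choice of $S$.

So every unit vector has a negative inner product with some drift. By compactness of the sphere, there are a finite set $\mathcal E$ of encounters and $\mu>0$ such that
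$$\text{for every vector }u,\text{ some }i\in\mathcal E\text{ has }\ u\cdot f_i\le-\mu|u|.\tag{A-3}$$
Let $\bar f=\max_{i\in\mathcal E}|f_i|$.

*Step 2: a region in which errors can be held.* Choose a positive vector $\xi=(\xi(a,\omega))_{a\neq\omega}$ such that, for each $i=(g,p,b)\in\mathcal E$, the ratio $p_\omega/\xi(b,\omega)$ has a unique maximizer $a_i$ over $\omega\ne b$. A generic $\xi$ will do. Let $\mathcal Z$ be a closed ball of radius $r$ around $\xi$ on which all coordinates stay positive and each $a_i$ remains the unique maximizer.

Choose $t>0$ so small that $tp_\omega/z(b,\omega)\le1/4$ for all $(g,p,b)\in\mathcal E$, $z\in\mathcal Z$ and $\omega\ne b$, and so that $t\bar f+t\mu/2\le r/2$ and $t\bar f^2\le\mu r/2$. Then
$$\text{for every }z\in\mathcal Z,\text{ some }i\in\mathcal E\text{ has }\ |z+tf_i-\xi|\le r-t\mu/2.\tag{A-4}$$
If $|z-\xi|\le r/2$, any $i$ works. Otherwise, apply (A-3) to $u=z-\xi$ to get
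$$|u+tf_i|^2\le|u|^2-2t\mu|u|+t^2\bar f^2\le(|u|-t\mu/2)^2 .$$

*Step 3: seeds.* Let $\delta>0$ be small. For each $a\in S$ we create four *seeds* labelled $a$. All seeds are independent given the state. A seed labelled $a$ says $a$ with probability at least $1/2$ in state $a$, and with probability in $[c_0\delta,2\delta]$ in each other state. Here $c_0>0$ does not depend on $\delta$ or $\eta$.

In general, we take the seeds to be reports. Under the last condition in the proposition, we use individuals instead. A seed labelled $a$ then belongs to a group that, at the uniform social belief, sends $a$ with positive probability in every state. With probability $\delta$ she observes nobody. Otherwise she observes the end of a line of her own, chosen so that she then errs with probability at most $\delta^2$ in every state. This gives the required bounds.

Let $G$ be the event that all $4k$ seeds say their labels. In every state, $\Pr(G\mid\omega)$ is positive and of exact order $\delta^{4(k-1)}$. Hence
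$$\kappa_\omega=\frac{\Pr(G\mid\omega)}{\max_{\omega'}\Pr(G\mid\omega')}\in[\underline\kappa,1],$$
where $\underline\kappa>0$ does not depend on $\delta$ or $\eta$.

*Step 4: merging states.* A *relay* is an individual $Z$ with the following neighborhood. For each $a\in S$, with probability $\delta^2$ she observes only the first seed labelled $a$. Otherwise she observes the end of a line of her own, chosen so that she then errs with probability at most $\delta^3$ in every state. We identify individuals with their messages. By Proposition 1iii), as $\delta\to0$,
$$\Pr(Z=a\mid\omega,G)=(1-\eta+o(1))\,\delta^2\qquad\text{for }a\neq\omega .$$

For $a\in T\subseteq S$, define the neighborhood $N(a,T)$. It consists of a relay $Z$ and, for each $\omega$, the first $\nu_\omega$ seeds labelled $\omega$, where
$$\nu_a=4,\qquad\nu_\omega=1\ \text{ for }\omega\in T\setminus\{a\},\qquad\nu_\omega=3\ \text{ for }\omega\notin T.$$
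This neighborhood contains every seed on which $Z$ depends. So, on $G$, the likelihood of state $\omega$ for someone with this neighborhood is proportional, up to bounded factors, to
$$\delta^{-\nu_\omega+2\cdot\mathbf 1\{Z\ne\omega\}}.$$
The exponent has a unique minimizer:

- If $Z=a$, it is $-4$ at $a$ and at least $-1$ elsewhere.
- If $Z\in T\setminus\{a\}$, it is $-2$ at $a$ and at least $-1$ elsewhere.
- If $Z\notin T$, it is $-3$ at $Z$ and at least $-2$ elsewhere.

The social belief converges to the point mass at this minimizer, and $\Pr(Z=\omega\mid\omega,G)\to1$. By Proposition 1iii), given $G$ and absent a fact check, with probability tending to one the individual **says $a$ in the states of $T$ and tells the truth in the other states**.

*Step 5: gossips.* A *gossip* is an individual with a relay of her own, whose neighborhood is drawn from the sets $N(\cdot,\cdot)$. All gossips belong to one fixed group, and their relays are identical copies. The distribution of a gossip's message given $(\omega,G)$ is linear in the probabilities of her neighborhoods.

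Let $\varepsilon>0$ be small enough that $\varepsilon\sum_{d\ne\omega}z(d,\omega)\le\underline\kappa/2$ for all $z\in\mathcal Z$ and all $\omega$. Given $z\in\mathcal Z$ and $i=(g,p,b)\in\mathcal E$, put $a=a_i$ and
$$v_\omega=\frac{tp_\omega}{z(b,\omega)}\quad(\omega\neq b),\qquad v_b=\frac{\varepsilon tp_b}{\kappa_b-\varepsilon\sum_{d\ne b}z(d,b)}.$$
We claim that, if $\varepsilon$ and $\eta$ are small and then $\delta$ is small, for every such $z$ and $i$ there is a gossip $Y$ with
$$\Pr(Y=a\mid\omega,G)=v_\omega\ \text{ for all }\omega,\qquad\Pr(Y=y\mid\omega,G)\ge c_1\ \text{ for all }(y,\omega)\ne(a,b).\tag{A-5}$$
Here $c_1>0$ does not depend on $z,i,\varepsilon,\eta$ or $\delta$.

Give total probability $1/4$, equally divided, to the neighborhoods $N(d,S)$ with $d\ne a$. By Step 4, for small $\delta$ every message other than $a$ then has probability at least $1/(16k)$ in every state. The numbers $v_\omega$ with $\omega\ne b$ are bounded below by compactness. It remains to obtain the equalities.

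Divide the remaining probability $3/4$ among the sets $N(a,T)$ with $T\ni a$, and one $N(d,S)$ with $d\ne a$. The attainable vectors $\Pr(Y=a\mid\cdot,G)$ form the set $\eta\mathbf 1_a+\frac34(1-\eta)Q_\delta$. By Step 4, $Q_\delta$ is the convex hull of finitely many points that converge, as $\delta\to0$, to $0$ and to the vectors $\mathbf 1_T$ with $T\ni a$. The convex hull of these limits is
$$Q=\{u:\ 0\le u_\omega\le u_a\le1\text{ for all }\omega\}.$$
Comparing support functions, $Q_\delta$ contains any given compact subset of the interior of $Q$ once $\delta$ is small.

We need $u=(v-\eta\mathbf 1_a)/(\frac34(1-\eta))$ to lie in $Q_\delta$. By Step 2, $v_a\le1/4$, and $v_a$ exceeds each $v_\omega$ with $\omega\notin\{a,b\}$ by a uniform margin. Also, $\varepsilon tp_b\le v_b\le2\varepsilon t/\underline\kappa$. So for all small $\varepsilon$ and $\eta$ we have
$$0<u_\omega<u_a\le2/3\qquad\text{for }\omega\neq a .$$
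For fixed $\varepsilon$ and $\eta$, the margins are uniform in $z$, $i$ and $\kappa$. The vectors $u$ therefore lie in a compact subset of the interior of $Q$ that does not depend on $\delta$. This proves (A-5).

*Step 6: leaders.* We construct individuals $X_0,X_1,\dots$ such that the matrices
$$J_j(a,\omega)=\kappa_\omega\Pr(X_j=a\mid\omega,G)$$
satisfy $J_j^\circ=\varepsilon z_j$ with $z_j\in\mathcal Z$.

Given $z_j\in\mathcal Z$, choose $i=(g,p,b)$ by (A-4). Create a new gossip $Y_{j+1}$ satisfying (A-5) for $z_j$ and $i$. Let $X_{j+1}$ belong to group $g$ and observe $X_j$, $Y_{j+1}$ and all seeds.

Given the state and $G$, the messages $X_j$ and $Y_{j+1}$ are independent. So, on $G$, after hearing $(X_j,Y_{j+1})=(d,y)$, her social belief is proportional to the vector
$$u^{d,y}_\omega=J_j(d,\omega)\Pr(Y_{j+1}=y\mid\omega,G).$$
Extend $F_g$ and $I_d$ to nonnegative vectors by homogeneity of degree one. Then
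$$J_{j+1}^\circ=(1-\eta)\sum_{d,y}F_g(u^{d,y})^\circ,\qquad J_j=\sum_{d,y}I_d(u^{d,y}).$$

By the definition of $v$, we have $u^{b,a_i}=\varepsilon tp$ exactly. For every other pair $(d,y)$, coordinate $d$ of $u^{d,y}$ is at least $c_1\underline\kappa/2$, and the other coordinates are $O(\varepsilon)$. For these pairs, Proposition 1iii) gives $F_g(u^{d,y})=I_d(u^{d,y})+o(\varepsilon)$. Therefore
$$z_{j+1}=(1-\eta)\bigl(z_j+tf_i+o(1)\bigr),$$
where $o(1)\to0$ as $\varepsilon\to0$, uniformly in $z_j$, $i$, $\eta$ and $\delta$.

Fix $\varepsilon$ and $\eta_0$ so small that Step 5 applies and $|z_{j+1}-z_j-tf_i|\le t\mu/2$ whenever $\eta\le\eta_0$. Then (A-4) gives $z_{j+1}\in\mathcal Z$.

To start the induction, let $X_0$ be a gossip who uses $N(a,\{a,\omega\})$ with probability $\varepsilon\xi(a,\omega)/\kappa_\omega$ for each pair $a\neq\omega$. For small $\varepsilon$ these probabilities sum to less than one. With the remaining probability she uses $N(a,\{a\})$ for some $a$. By Step 4, $z_0\to(1-\eta)\xi$ as $\delta\to0$. So $z_0\in\mathcal Z$ if $\eta_0|\xi|\le r/2$ and $\delta$ is small. A single $\delta$ serves for all $j$.

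*Step 7: the network.* Generation 0 is $X_0$. For $j\ge1$, generation $j$ consists of $X_j$ and $j-1$ further individuals with the same group and neighborhood. Place $Y_{j+1}$, with her relay and its line, just before generation $j$.

The most recent neighbor of each member of generation $j+1$ is then $X_j$. So members of generation $j$ have $\ell_n\ge j$. Only $O(\sqrt N)$ of the first $N$ individuals lie outside the generations, and hence the network is deep. Nobody has more than $4k+3$ neighbors.

Every member of every generation errs with probability at least
$$\Pr(G,\ \omega\in S)\cdot\varepsilon\cdot\min_{z\in\mathcal Z,\ a\neq\omega}z(a,\omega)>0 .$$
Thus rumors survive. ∎

**Proof of Proposition 3.** i) By Step 2 of the proof of Proposition 2i), a loss function that satisfies (1) has both off-diagonal entries positive. Normalize $w(0,1)=1$ and $w(1,0)=\theta$. Then (1) reads $\theta\phi_0+L(1-\phi_1)\le\min\{\theta,L\}$, that is,
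$$L(1-\phi_1)\le\theta(1-\phi_0)\qquad\text{and}\qquad\theta\phi_0\le L\phi_1.\tag{A-6}$$
If $\phi_0=1$, then $\phi_1=1$ by Proposition 1i), and the first inequality holds. If $\phi_0=0$, the second holds. So (1) is equivalent to $\lambda^-\le\theta\le\lambda^+$.

Proposition 1i) gives $\lambda^-\le H$ and $\lambda^+\ge1/H$. Proposition 1iii) gives $\lambda^->0$ and $\lambda^+<\infty$. Hence a suitable $\theta$ exists if and only if $R\le1$.

ii) The advantage of a plan over sending 1 unverified is
$$q_0\,s(0\mid0)-q_1\,s(0\mid1)-\text{cost}.$$
This is nonincreasing in $L$, and strictly decreasing if the plan ever sends 0.

Suppose that $R<1$ and the society is responsive. Take $\theta\in(\lambda^-,\lambda^+)$. The slack in (1), multiplied by $1+L$, is at least $(\theta-\lambda^-)(1-\phi_0)$ for $L\ge\theta$, and at least $(1-\theta/\lambda^+)L\phi_1$ for $L\le\theta$. A positive lower bound on the right side of (1) confines $L$ to an interval $[\underline L,\overline L]\subset(0,\infty)$.

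By responsiveness there is $\zeta>0$ such that, in each group, a share of at least $\zeta$ has a plan with advantage at least $\zeta$ at $\overline L$. This remains true at all smaller $L$. The optimal plans of these types then have $s(0\mid0)\ge\zeta$, so $1-\phi_0\ge\zeta^2$ for $L\le\overline L$. Symmetrically, $\phi_1$ is bounded below for $L\ge\underline L$. The society is strictly trustworthy, and Proposition 2i) applies.

If $R>1$, Proposition 2ii) applies. Finally, suppose that responsiveness fails, say for message 1 in group $g$ at $\overline L$. At any $L>\overline L$, almost every type in $g$ sends 1 in both states. Take a line of this group in which everyone also observes a report that has likelihood ratio $L$ with positive probability. After that realization, by induction, all messages are uninformative and equal to 1. So rumors survive.

iii) Let $\lambda_0^\pm$ be the values of $\lambda^\pm$ under a common uniform prior. Proposition 1i) with $H=1$ gives $R_0\le1$. A type with prior odds $o$ behaves at $L$ as a uniform-prior type does at $oL$, so her own values are $\lambda^\pm_0/o$. The inequalities in (A-6) are linear in $\phi$. Averaging them over types gives $\lambda^-\le\lambda_0^-/\operatorname{ess\,inf}o$ and $\lambda^+\ge\lambda_0^+/\operatorname{ess\,sup}o$. Both are equalities if each group has a single prior. ∎

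**Proof of Proposition 4.** Let $\Lambda$ be the likelihood ratio of the signal, and let $\vartheta=\pi_0/\pi_1$. A type sends 0 when $L\Lambda<\vartheta$. Fix a group, and let $\underline\vartheta$ and $\overline\vartheta$ be the essential bounds of $\vartheta$ in it. Writing a subscript for the state, we have
$$L^-(L)=E_0[L\Lambda\mid L\Lambda<\vartheta]\le\overline\vartheta .$$
For $0<\vartheta_1<\vartheta_2<\overline\vartheta$,
$$\Pr\nolimits_0(L\Lambda<\vartheta_1\mid L\Lambda<\vartheta)\le\frac{\Pr_0(L\Lambda<\vartheta_1)}{\Pr(\vartheta>\vartheta_2)\,\Pr_0(L\Lambda<\vartheta_2)} .$$
The right side tends to 0 as $L\to\infty$, because $\log\Lambda$ is normal. Hence $L^-(L)\to\overline\vartheta$ as $L\to\infty$. Symmetrically, $L^+\ge\underline\vartheta$, and $L^+(L)\to\underline\vartheta$ as $L\to0$. Taking extremes over groups gives $R=D$.

Now let $\underline\vartheta<\theta<\overline\vartheta$, and consider the line with $\eta=0$. Let $x_0,x_1>0$ be an individual's error probabilities in the two states, and let $W=\theta x_0+x_1$. Since each type uses a likelihood ratio test, $x_0+x_1\le1$. Her successor's social likelihood ratio is $L=(1-x_1)/x_0$ after message 1, and $L'=x_1/(1-x_0)$ after message 0. The successor's value $W'$ satisfies
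$$W'-W=x_0\bigl(1-\phi_0(L)\bigr)\bigl(L^-(L)-\theta\bigr)+(1-x_0)\,\phi_0(L')\bigl(\theta-L^+(L')\bigr).$$
By the limits above, there is $\zeta>0$ such that $W'\ge W$ whenever $\max\{x_0,x_1\}\le\zeta$.

If instead $\max\{x_0,x_1\}>\zeta$, some message has probability at least $\zeta$ in both states. After it, the successor has only one normal signal with which to tell the states apart. So $W'\ge\zeta\min\{\theta,1\}(1-d_{TV})$, where $d_{TV}<1$ is the total variation distance between the two signal distributions. By induction, $W$ is bounded away from zero along the line. ∎

## Appendix B: Computations for Examples

**Computations for Example 1.** Take a uniform prior and $L<1$, and let $q=L/(1+L)$. The individual sends 0 unless verification reveals state 1. So
$$L^-(L)=\frac{q\,(1-v(q))}{1-q}.$$
For $L>1$, message 0 is conclusive. At $L=1$, any tie-breaking gives $L^-\le1-v(1/2)$. Since $v$ is continuous, $\lambda_0^-=r$, and by symmetry $\lambda_0^+=1/r$. With $o=y/(1-y)$ we have $D=o^2$. Proposition 3 then gives the condition $or\le1$, which is $y\le1/(1+r)$.

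For $x(\alpha)=1-e^{-\alpha}$, we have $1-v(q)=\min\{1,c/q\}$, so $r=2c$. For necessity with arbitrary groups, suppose that $2co>1$, and let $L$ increase to $o$. A type biased towards 1 thinks herself wrong with probability tending to
$$\frac1{1+o^2}\le\frac1{2o}<c .$$
She therefore sends 1 without verifying. Message 0 comes only from types biased towards 0, whose $q$ tends to $1/2$. In any group that contains such types, $L^-\to2co>1$. Symmetrically $\lambda^+<1$, and so $R>1$.

For $x(\alpha)=\min\{\sqrt\alpha,1\}$ and $c\ge1/2$, we have $v(q)=q/(2c)$. Verification has strictly positive net value at every $q>0$, so the society is responsive. The maximum defining $r$ is attained at $q=1/2$, which gives $r=1-1/(4c)$. Thus $y<4c/(8c-1)$ implies $R<1$, and Proposition 3ii) applies. ∎

**Computations for Example 2.** Let $a$ and $b$ be the most likely and second most likely states under the individual's belief $q$. Checking raises her accuracy from $q_a$ to $q_a+q_b$, so she checks when $q_b>c$ and does not when $q_b<c$. At any $p$, the plan of almost every type is locally constant, so $F$ is continuous. Note also that $p_\omega/H\le q_\omega\le Hp_\omega$.

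Let $Mc<1$, and take $H>1$ with $H^2\le1+c$ and $Hc\le1-(M-1)c$. If the individual does not check, then $q_a\ge1-(M-1)c$, and for every $\omega\ne a$,
$$\frac{p_\omega}{p_a}\le\frac{Hq_\omega}{q_a}\le\frac{Hc}{1-(M-1)c}\le1 .$$
So her message is a most likely state under $p$. If she checks, her accuracy under $p$ is
$$p_a+p_b\ge\frac{q_a+c}{H}\ge\frac{(1+c)\,q_a}{H}\ge Hq_a\ge\max_\omega p_\omega .$$
Hence (1) holds on every $S$ with $w(a,\omega)=\mathbf 1\{a\ne\omega\}$.

Let $Mc>1$ and $1<H<Mc$. For all $p$ near the uniform belief, every coordinate of $q$ is below $c$, so nobody checks. Each message is sent by a positive share of types. Then $F(p)$ is a strictly positive mixture of the matrices $I_a(p)$. Condition (1) for $S=\Omega$ would force the numbers $w\cdot I_a(p)$ to be equal across $a$, on an open set of beliefs. All rows of $w$ would then coincide, and the zero diagonal would give $w=0$. So the society is not trustworthy. ∎
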